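\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{subsection}
\newtheorem{thm}[subsubsection]{Theorem}
\newtheorem{conj}[subsubsection]{Conjecture}
\newtheorem{cor}[subsubsection]{Corollary}
\newtheorem{lem}[subsubsection]{Lemma}
\newtheorem{prop}[subsubsection]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{definition}
\newtheorem{defn}[subsubsection]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[subsubsection]{Remark}

\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\MV}{\mathrm{MV}_\mu(\lambda_b)}
\newcommand{\Stop}{\Sigma^{\mathrm{top}}}
\newcommand{\Ok}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cL}{\mathcal L}
\newcommand{\hatS}{\widehat{\mathcal S}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
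\newcommand{\pair}[1]{\langle #1\rangle}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\dist}{dist}

\title[Convexity and irreducible components]{Convexity and irreducible components of affine Deligne--Lusztig varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We compare affine Deligne--Lusztig varieties with semi-infinite orbits, using the relative position to a point of a Bruhat--Tits building. The tools are Lang's theorem and the convexity of the fixed point set of a non-expanding map. This gives a short proof of the conjecture of Miaofen Chen and Xinwen Zhu on irreducible components and Mirkovi\'c--Vilonen cycles, a theorem of Zhou--Zhu and of Nie. A single argument constructs the bijection for all unramified groups, all cocharacters and all $\sigma$-conjugacy classes, in equal and in mixed characteristic.
\end{abstract}

\maketitle
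\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{The main result}
Affine Deligne--Lusztig varieties are group-theoretic models for the reduced loci of Rapoport--Zink spaces. Their irreducible components give algebraic cycles on the special fibers of Shimura varieties, and Xiao--Zhu \cite{XZ} have used these cycles to prove cases of the Tate conjecture. The subject of this paper is the classification of the components.

Let $F$ be a non-archimedean local field with uniformizer $\pi_F$. Write $L$ for its completed maximal unramified extension and $\sigma$ for the Frobenius of $L/F$. Let $G$ be a connected reductive group over $\Ok_F$, with a maximal torus and a Borel subgroup $T\subset B$ defined over $\Ok_F$. Put $K=G(\Ok_L)$, $\Gr=G(L)/K$ and $t^\lambda=\lambda(\pi_F)$. A dominant $\mu\in X_*(T)$ and an element $b\in G(L)$ determine
\[
X_\mu(b)=\{gK\in\Gr\mid g^{-1}b\sigma(g)\in Kt^\mu K\}.
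\]
The group $J=\{g\in G(L)\mid g^{-1}b\sigma(g)=b\}$ permutes the set $\Stop$ of irreducible components of $X_\mu(b)$ of maximal dimension. We always assume that $[b]$ lies in the set $B(G,\mu)$ recalled in \S\ref{ss:BG}.

Let $V_\mu$ be the irreducible representation of the dual group $\widehat G$ with highest weight $\mu$, and let $\hatS=(\widehat T^\sigma)^\circ$. Rounding down the Newton point of $b$ gives a character $\lambda_b$ of $\hatS$ (Definition \ref{def:lambda}). Denote the corresponding weight space of $V_\mu$ by $V_\mu(\lambda_b)_{\mathrm{rel}}$.

\begin{conj}[Miaofen Chen, Xinwen Zhu]\label{conj}
The set $J\backslash\Stop$ is in natural bijection with the Mirkovi\'c--Vilonen basis of $V_\mu(\lambda_b)_{\mathrm{rel}}$. In particular it has $\dim V_\mu(\lambda_b)_{\mathrm{rel}}$ elements.
\end{conj}

We give a new proof of the following theorem of Zhou--Zhu \cite{ZZ} and Nie \cite{Nie}.

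\begin{thmA}[Corollary \ref{cor:main}]
The Chen--Zhu conjecture is true for all $F$, $G$, $\mu$ and $b$.
\end{thmA}

The bijection is explicit. Choose $b$ in its class so that its Newton cocharacter $\nu$ is dominant, and let $P=MN$ be the standard parabolic subgroup defined by $\nu$. The group $P(L)$ acts, through $M(L)$, on the extended building $\cB$ of $M$ over $L$. Given $p\in\cB$, every $x\in\Gr$ can be written as $hK$ with $h\in P(L)$ and with $h^{-1}p$ in the $M$-dominant chamber. The vector $d(p,x)=h^{-1}p$ depends only on $p$ and $x$. For an irreducible $X\subset\Gr$, let $X[p]$ be the set of all such $h$, as $x$ runs through the part of $X$ in generic position with respect to $p$ (Definition \ref{def:lift}).

\begin{thmB}[Theorem \ref{thm:main}]
Let $X\in\Stop$, and let $p\in\cB$ satisfy $b\sigma(p)=p-\nu$. Then the closure $\Theta(X)$ of
\[
\{h^{-1}b\sigma(h)K\mid h\in X[p]\}
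\]
in $Kt^\mu K/K$ is a Mirkovi\'c--Vilonen cycle which does not depend on $p$. The map $\Theta$ induces the bijection in Conjecture \ref{conj}. Moreover $X_\mu(b)$ is non-empty, of dimension $\pair{\mu+\lambda_b-2\nu,\rho}$.
\end{thmB}

\subsection{Previous results}
Xiao--Zhu \cite{XZ} settled the case of unramified $b$. Hamacher--Viehmann \cite{HV} settled the case where $\mu$ is minuscule and either $G$ is split or $b$ is superbasic in $M$. For superbasic $b$ their proof rests on the bijectivity of the sweep map, a combinatorial theorem of Thomas--Williams \cite{TW}. We know of two proofs in general.
\begin{itemize}
\item Nie \cite{Nie} reduces to $G$ simple and adjoint and $b$ basic, and appeals to \cite{XZ} if $G$ has no non-zero minuscule cocharacter. Otherwise he constructs a map to Mirkovi\'c--Vilonen cycles from the superbasic case, using semi-modules and Littelmann paths. He reduces its bijectivity to minuscule $\mu$ by convolution, and then to \cite{HV} by a combinatorial study of Iwahori orbits.
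\item Zhou--Zhu \cite{ZZ} determine the cardinality of $J\backslash\Stop$ from the asymptotics of twisted orbital integrals. They use the Base Change Fundamental Lemma, the Kato--Lusztig formula, Deligne--Lusztig reduction, and estimates for each Dynkin type. They rely on Nie's work for type $A$ and for the natural map.
\end{itemize}
The last assertion of Theorem B is also known. Non-emptiness is due in general to Gashi \cite{Gashi}, and the dimension was found in \cite{GHKR,Vie,Ham,Zhu}.

\subsection{Features of the method}
None of the results just listed is used below. We make no reduction to special $G$, $\mu$ or $b$, and we do not count either side of the bijection. The inputs are Kottwitz's classification of $\sigma$-conjugacy classes, basic Bruhat--Tits theory, Lang's theorem, the Mirkovi\'c--Vilonen theorem that defines their basis, and the fact that $X_\mu(b)$ is locally of finite type. We do not discuss the stabilizers of components, for which see \cite{ZZ,HZZ,Nie}.

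Several ingredients have precedents. The formula for $\Theta$ is modeled on Nie's, and gives the same map (Remark \ref{rem:Nie}). The Lang map is a familiar tool for intersecting $X_\mu(b)$ with orbits of unipotent radicals and of Iwahori subgroups, see \cite{GHKR,Nie}. The points $p$ allowed in Theorem B form the building of $J$, and were studied metrically by Cornut--Nicole \cite{CN}. Chen--Viehmann \cite{CV} stratify $X_\mu(b)$ by the relative positions to all elements of $J$; see \cite{Shi} for the relation with Nie's work. In type $A$, McCammond--Thomas--Williams \cite{MTW}, following Gorsky--Mazin--Vazirani \cite{GMV}, invert a variant of the sweep map through the fixed points of a piecewise isometry of a Weyl chamber. The map $\Phi$ in \S\ref{s:key} is an analogue of theirs, and we find its fixed points by Kohlberg's method of invariant half-lines \cite{Koh}.

The new point is to let $p$ move. The auxiliary choices on each side of the bijection then form a convex set, and this shows at once that $\Theta$ and its inverse are well defined.

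\subsection{Overview of the proof}
Let $\cA=\{p\in\cB\mid b\sigma(p)=p-\nu\}$. If $p\in\cA$ and $d(p,x)=v$, then $d(p,b\sigma(x))=\sigma v+\nu$. Translating $(p,x)$ to the standard position $(v,K)$ therefore carries $b\sigma(x)$ to a point $y$ with
\begin{equation}\label{eq:intro}
d(v,y)=\sigma v+\nu .
\end{equation}
By Lang's theorem this operation takes irreducible components to irreducible components, and raises dimensions by $\pair{\nu,2\rho}$. Equation \eqref{eq:intro} confines $y$ to semi-infinite orbits of weight at most $\nu$, and the largest weight available is $\lambda_b$. In this way each pair $(X,p)\in\Stop\times\cA$ gives a pair $(Z,v)$, where $Z$ is a Mirkovi\'c--Vilonen cycle of weight $\lambda_b$ and $v$ lies in the set $C_Z$ of solutions of \eqref{eq:intro} for generic $y\in Z$. Every such pair $(Z,v)$ arises.

When $p$ moves from a facet to its boundary, the set $X[p]$ can only grow, so $Z$ does not change. Since $\cA$ is convex, $Z$ depends only on $X$. For the same reason the orbit $JX$ depends only on $Z$, once we know that $C_Z$ is convex. But $C_Z$ is the fixed point set of a non-expanding map of a Euclidean space, so it is convex. The inequality $\lambda_b\le\nu$ shows that it is non-empty.

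\subsection{Organization of the paper}
The standard facts we need are collected in \S\ref{s:prelim}. We study the relative position in \S\ref{s:position} and the Lang map in \S\ref{s:lang}. In \S\ref{s:main} we state the key proposition about $C_Z$ and deduce Theorems A and B. The key proposition is proved in \S\ref{s:key}.

\subsection{Notations and conventions}
In both characteristics we work with perfect schemes over the residue field of $L$, see \cite{Zhu,BS}, and identify them with their closed points. Perfection does not affect the topology. The map $\sigma$ on $G(L)$ is induced by the Frobenius automorphism of the perfect loop group. A subset of $\Gr$ is \emph{bounded} if it lies in a finite union of Schubert varieties. The scheme $X_\mu(b)$ is locally perfectly of finite type \cite[Lemma 1.1]{HV}. Each of its irreducible components is bounded, since its generic point lies in a Schubert variety.

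Let $V=X_*(T)\otimes\R$, with an inner product $(\cdot,\cdot)$ invariant under $\sigma$ and the Weyl group $W_0$. We write $v^\diamond$ for the average of the $\sigma$-orbit of $v$, and $v\le v'$ if $v'-v$ is a non-negative real combination of positive coroots. Half the sum of the positive roots is $\rho$, and the unipotent radical of $B$ is $U$.

\section{Notations and preliminaries}\label{s:prelim}

\subsection{The set $B(G)$}\label{ss:BG}
An element $g\in G(L)$ has a Kottwitz invariant $\kappa(g)\in\pi_1(G)_\sigma$ and a fractional cocharacter $\nu_g$, its Newton cocharacter. Both are functorial in $G$, and $\kappa$ is a homomorphism that is trivial on parahoric subgroups and on $U(L)$. We use the following facts, see \cite{Ko1,Ko2} and \cite[Theorem 3.7]{He}.
\begin{itemize}
\item[(K1)] We have $\nu_{h^{-1}g\sigma(h)}=h^{-1}\nu_gh$. The $\sigma$-conjugacy class $[g]$ is determined by $\kappa(g)$ and the conjugacy class of $\nu_g$.
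\item[(K2)] Every $\sigma$-conjugacy class meets the normalizer of $T$. If $g$ lifts the element $t^\xi w$ of $X_*(T)\rtimes W_0$, then $\nu_g$ is the average of the $w\sigma$-orbit of $\xi$.
\end{itemize}

Up to isomorphism, $X_\mu(b)$ with its $J$-action depends only on $[b]$. Choose a representative lifting some $t^\xi w$, and conjugate it by $W_0$ so that its Newton cocharacter $\nu$ is dominant. Let $M$ be the centralizer of $\nu$, with Weyl group $W_M$. Since $w\sigma\nu=\nu$ and $\sigma\nu$ is dominant, we have $\sigma\nu=\nu$ and $w\in W_M$. So $M$ and the standard parabolic $P=MN$ are defined over $\Ok_F$.

From now on $b$ is any representative of its class with $b\in M(L)$ and $\nu_b=\nu$. The assumption $[b]\in B(G,\mu)$ means that $\kappa(b)=\kappa(t^\mu)$ and $\nu\le\mu^\diamond$. Put
\[
\psi(h)=h^{-1}b\sigma(h).
\]
The non-empty fibers of $\psi$ are the cosets $Jh$. By (K1), if $\psi(h)$ has Newton cocharacter $\nu$, then $h\in M(L)$. In particular $J\subset M(L)$.

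\subsection{Mirkovi\'c--Vilonen cycles}
We embed $X^*(\hatS)$ in $V$ by $\lambda|_{\hatS}\mapsto\lambda^\diamond$, for $\lambda\in X_*(T)=X^*(\widehat T)$. Let $\beta_1,\dots,\beta_n$ be the distinct $\sigma$-averages of the simple coroots. They are linearly independent, and
\[
\Lambda=\{\lambda^\diamond\mid\lambda\in X_*(T),\ \kappa(t^\lambda)=\kappa(b)\}
\]
is a coset of $\sum\Z\beta_i$ inside $\nu+\sum\Q\beta_i$. It contains $\lambda^\diamond$ for every weight $\lambda$ of $V_\mu$.

\begin{defn}[{\cite[\S2.1]{HV}}]\label{def:lambda}
Let $\lambda_b$ be the unique element of $\Lambda$ of the form $\nu-\sum c_i\beta_i$ with $0\le c_i<1$ for all $i$.
\end{defn}

Thus $V_\mu(\lambda_b)_{\mathrm{rel}}$ is the sum of the $\widehat T$-weight spaces $V_\mu(\lambda)$ with $\lambda^\diamond=\lambda_b$.

\begin{lem}\label{lem:weights}
The following statements hold.
\begin{enumerate}
\item The vector $\nu-\lambda_b$ is a non-negative combination of simple coroots of $M$.
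\item If $\lambda$ is a weight of $V_\mu$ and $\lambda^\diamond\le\nu$, then $\lambda^\diamond\le\lambda_b$.
\item Some weight $\lambda$ of $V_\mu$ satisfies $\lambda^\diamond=\lambda_b$.
\end{enumerate}
\end{lem}

\begin{proof}
Take $t^\xi w$ as in \S\ref{ss:BG}, with $w\in W_M$. Then $\xi^\diamond\in\Lambda$, and $\nu-\xi^\diamond$ lies in the span of the coroots of $M$ by (K2). So $c_i$ is an integer, hence zero, unless $\beta_i$ comes from $M$. This proves (1). Part (2) is clear from the definition.

For (3), consider the weights $\lambda$ with $\lambda^\diamond\ge\lambda_b$, such as $\mu$, and choose one with $\pair{\lambda,\rho}$ minimal. Write $\lambda^\diamond-\nu=\gamma_+-\gamma_-$, where $\gamma_\pm$ are non-negative combinations of disjoint sets of the $\beta_i$. If $\gamma_+\ne0$, then
\[
(\lambda,\gamma_+)=(\lambda^\diamond,\gamma_+)=(\nu,\gamma_+)+|\gamma_+|^2-(\gamma_-,\gamma_+)>0 .
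\]
So $(\lambda,\alpha^\vee)>0$ for a simple coroot $\alpha^\vee$ occurring in $\gamma_+$, and $\lambda-\alpha^\vee$ is again a weight. The coefficients of the $\beta_i$ in $(\lambda-\alpha^\vee)^\diamond-\nu$ all exceed $-1$, so $(\lambda-\alpha^\vee)^\diamond\ge\lambda_b$. This contradicts minimality. Hence $\lambda^\diamond\le\nu$, and we conclude by (2).
\end{proof}

Put $\Gr_\mu=Kt^\mu K/K$ and $S^\lambda=U(L)t^\lambda K/K$. The $S^\lambda$ partition $\Gr$ into locally closed subsets.

\begin{thm}[{\cite{MV}, \cite[\S2.2]{Zhu}}]\label{thm:MV}
The intersection $S^\lambda\cap\Gr_\mu$ is non-empty exactly when $\lambda$ is a weight of $V_\mu$, and it then has pure dimension $\pair{\mu+\lambda,\rho}$. Its irreducible components index the Mirkovi\'c--Vilonen basis of $V_\mu(\lambda)$. \qed
\end{thm}

Let $\MV$ be the set of closures in $\Gr_\mu$ of these components, for all $\lambda$ with $\lambda^\diamond=\lambda_b$. It indexes the Mirkovi\'c--Vilonen basis of $V_\mu(\lambda_b)_{\mathrm{rel}}$. Parts (2) and (3) of Lemma \ref{lem:weights} give the following.

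\begin{cor}\label{cor:MV}
The set $\MV$ is non-empty. An irreducible locally closed subset of $\Gr_\mu$ contained in $\bigcup_{\lambda^\diamond\le\nu}S^\lambda$ has dimension at most $\pair{\mu+\lambda_b,\rho}$. If equality holds, its closure in $\Gr_\mu$ belongs to $\MV$. \qed
\end{cor}

\subsection{The building of $M$}\label{ss:building}
Let $\cB$ be the extended Bruhat--Tits building of the split group $M_L$. We identify the apartment of $T$ with $V$, so that $M(\Ok_L)$ fixes $0$ and $\sigma$ acts linearly. The element $t^\lambda$ acts on $V$ by $v\mapsto v-\lambda$, and a root element $u_\alpha(z)$ fixes the half-space $\pair{v,\alpha}+\val(z)\ge0$. We write $p\preceq p'$ if $p$ lies in the closure of the facet of $p'$. The following facts are standard, see \cite{BT,HR,KP}.
\begin{itemize}
\item[(B1)] Any two points of $\cB$ are joined by a unique geodesic segment, which lies in an apartment. The group $M(L)\rtimes\langle\sigma\rangle$ acts by isometries and permutes the facets. As $\nu$ is central in $M$ and fixed by $\sigma$, the translations $p\mapsto p+s\nu$ $(s\in\R)$ are defined on $\cB$, preserve each facet, and commute with this action.
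\item[(B2)] The closed $M$-dominant chamber $C\subset V$ is a union of closed facets. It meets each $M(\Ok_L)$-orbit in $\cB$ exactly once. For $v\in V$ we write $v^+$ for the $W_M$-conjugate of $v$ in $C$.
\item[(B3)] The parahoric subgroup $M_p$ is the stabilizer of $p$ in the kernel of the Kottwitz map $M(L)\to\pi_1(M)$. We have $M_0=M(\Ok_L)$, and $M_{p'}\subset M_p$ if $p\preceq p'$. For $v,v'\in V$, the group $M_v\cap M_{v'}$ is generated by $T(\Ok_L)$ and the root elements fixing $v$ and $v'$. So the intersection of any two parahoric subgroups is connected.
\item[(B4)] For $v\in V$, every $m\in M(L)$ lies in $M_vt^\xi M_0$ for some $\xi\in X_*(T)$. If $v$ lies in an open alcove, then $|\xi|\le\dist(0,m\cdot0)$, because the retraction onto $V$ centered at that alcove does not increase distances.
\end{itemize}

\begin{lem}\label{lem:constant}
Let $\theta$ be a function on a convex subset of $\cB$ such that $\theta(p)=\theta(p')$ whenever $p\preceq p'$. Then $\theta$ is constant.
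\end{lem}

\begin{proof}
On a segment through $p$, every $p'$ close enough to $p$ satisfies $p\preceq p'$. So $\theta$ is locally constant on segments.
\end{proof}

\begin{lem}[cf.~\cite{CN}]\label{lem:newton}
Let $m\in M(L)$. Then $\nu_m=\nu$ if and only if $m\sigma(p)=p-\nu$ for some $p\in\cB$. The set
\[
\cA=\{p\in\cB\mid b\sigma(p)=p-\nu\}
\]
is non-empty, convex, and stable under $J$ and under translation by $\R\nu$.
\end{lem}

\begin{proof}
Both conditions on $m$ are invariant under $\sigma$-conjugation in $M(L)$, so by (K2) we may assume that $m$ normalizes $T$. The isometry $\tau(p)=m\sigma(p)+\nu$ then preserves $V$, and a suitable power $\tau^l$ acts on $V$ as translation by $l(\nu-\nu_m)$. If $\nu_m=\nu$, then $\tau$ fixes the barycenter of any orbit in $V$. If $\tau$ has a fixed point, then its orbits are bounded, so $\nu_m=\nu$. The remaining assertions follow from (B1).
\end{proof}

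\subsection{The groups $H_p$}\label{ss:H}
Let $P(L)$ act on $\cB$ through its quotient $M(L)$, and put
\[
H_p=N(L)M_p .
\]
Then $hH_ph^{-1}=H_{hp}$ for $h\in P(L)$, and $H_{p+s\nu}=H_p$.

Regard $\cB$ as a subset of the extended building of $G_L$. For an integer $r\ge0$, let $Q_p^r=N_p^r\rtimes M_p^r$ be the intersection of $P(L)$ with the Moy--Prasad subgroup $G(L)_{p,r}$, see \cite{KP}. Here $M_p^r$ is the Moy--Prasad subgroup of $M(L)$, so $M_p^0=M_p$ and $M^r_{p+s\nu}=M^r_p$. For $p\in V$ we have
\begin{equation}\label{eq:Np}
N_p^r=\prod_{\alpha}\{u_\alpha(z)\mid\pair{p,\alpha}+\val(z)\ge r\},
\end{equation}
the product being over the roots with $\pair{\nu,\alpha}>0$. The group $Q_p=Q_p^0$ is the inverse limit of the connected perfect algebraic groups $Q_p/Q_p^r$.

By \eqref{eq:Np}, $H_p$ is the increasing union of the groups $Q_{p+s\nu}$ as $s\to\infty$, and each bounded subset of $H_p$ lies in one of them. By the Iwasawa decomposition, $\Gr=P(L)/P(\Ok_L)$, and bounded subsets of $\Gr$ have bounded preimages in $P(L)$. Hence a Schubert variety meets only finitely many $H_p$-orbits. It meets each of them in a locally closed subset, namely in its intersection with an orbit of some $Q_{p+s\nu}$.

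\section{Relative position}\label{s:position}

\subsection{Lifting subvarieties to $P(L)$}
For $p\in\cB$ and an $H_p$-orbit $O\subset\Gr$, put
\[
D(p,O)=\{h\in P(L)\mid hK\in O,\ h^{-1}p\in C\}.
\]

\begin{lem}\label{lem:coset}
We have $D(p,O)=H_ph$ for some $h\in M(L)$.
\end{lem}

\begin{proof}
The set is non-empty by (B2), and is stable under left multiplication by $H_p\supset N(L)$. So it contains some $h\in M(L)$. After a left translation by $H_p$, any other element has the form $hg$ with $g\in P(\Ok_L)$. By (B2), $g$ fixes $v=h^{-1}p$. By (B3), $g\in H_v=h^{-1}H_ph$.
\end{proof}

In particular $h^{-1}p\in C$ is the same for all $h\in D(p,O)$. We denote this vector by $d(p,O)$, or by $d(p,x)$ for any $x\in O$. For $h\in P(L)$, $v\in V$ and $\xi\in X_*(T)$ we have
\begin{equation}\label{eq:d}
d(hp,hx)=d(p,x),\qquad d(v,t^\xi K)=(v+\xi)^+ .
\end{equation}

\begin{defn}\label{def:lift}
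Let $X\subset\Gr$ be bounded, irreducible and locally closed. By \S\ref{ss:H} there is a unique $H_p$-orbit $O$ such that $X\cap O$ is open and dense in $X$. We call it the \emph{generic $H_p$-orbit} of $X$, and put
\[
d(p,X)=d(p,O),\qquad X[p]=\{h\in D(p,O)\mid hK\in X\}.
\]
\end{defn}

The image of $X[p]$ in $\Gr$ is $X\cap O$, and $X[p]=(X\cap O)[p]$.

\begin{lem}\label{lem:mono}
If $p\preceq p'$, then $X[p']\subset X[p]$.
\end{lem}

\begin{proof}
Since $H_{p'}\subset H_p$, the generic $H_{p'}$-orbit of $X$ lies in its generic $H_p$-orbit. If $h^{-1}p'\in C$, then $h^{-1}p\in C$, because $h^{-1}p\preceq h^{-1}p'$ and $C$ is a union of closed facets.
\end{proof}

\subsection{Variation along the apartment}
For $y\in\Gr$, define $f_y\colon V\to C$ by $f_y(v)=d(v,y)$.

\begin{lem}\label{lem:PL}
Only finitely many functions $f_y$ occur as $y$ runs through $\Gr_\mu$. For each of them, $V$ is a finite union of closed convex polyhedra, on each of which $f_y(v)=w(v+\xi)$ for some $w\in W_M$ and $\xi\in X_*(T)$.
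\end{lem}

\begin{proof}
By (B3), (B4) and \eqref{eq:d}, on each closed alcove we have $f_y(v)=(v+\xi)^+$ for some $\xi\in X_*(T)$, and $|\xi|$ is bounded in terms of $\mu$ alone. So $f_y$ is continuous, and at every point it agrees with a member of a fixed finite set $E$ of maps $v\mapsto w(v+\xi)$. Choose finitely many affine hyperplanes outside which distinct members of $E$ take distinct values. By continuity, $f_y$ agrees with a single member of $E$ on each connected component of their complement, and hence on its closure. Both assertions follow.
\end{proof}

\begin{lem}\label{lem:infinity}
Let $y\in S^\lambda\cap\Gr_\mu$ and $v\in V$.
\begin{enumerate}
\item Let $\eta\in C$. For all large $s$, the vector $f_y(v+s\eta)-(v+s\eta+\lambda)$ lies in the span of the coroots of $M$ orthogonal to $\eta$.
\item We have $v+\lambda\le f_y(v)$. In particular, if $f_y(v)=\sigma v+\nu$, then $\lambda^\diamond\le\nu$.
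\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $M'$ be the standard Levi subgroup of $M_L$ whose roots are those vanishing on $\eta$. Write $y=uu't^\lambda K$, where $u'\in(U\cap M')(L)$ and $u$ is a product of root elements for positive roots outside $M'$. For large $s$, the element $u$ fixes $v+s\eta$. By (B4) for $M'$ we have $u't^\lambda\in M'_vt^\xi M'(\Ok_L)$ for some $\xi$, and the Kottwitz map of $M'$ shows that $\xi-\lambda$ lies in the coroot lattice of $M'$. The group $M'_v$ fixes the line $v+\R\eta$, since its generators do. Hence $f_y(v+s\eta)=(v+s\eta+\xi)^+$ by \eqref{eq:d}. For large $s$ this vector is $W_{M'}$-conjugate to $v+s\eta+\xi$, and (1) follows.

(2) Take $\eta$ in the interior of $C$. By Lemma \ref{lem:PL}, the function $s\mapsto f_y(v+s\eta)$ is piecewise affine, with derivatives of the form $w\eta\le\eta$. So for large $s$, part (1) gives
\[
v+s\eta+\lambda=f_y(v+s\eta)\le f_y(v)+s\eta .
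\]
The last assertion follows by averaging over $\sigma$.
\end{proof}

\section{The Lang map}\label{s:lang}

\subsection{Lang's theorem for $H_p$}
For $a\in P(L)$ put $\phi(a)=b\sigma(a)b^{-1}$ and $\cL(a)=a^{-1}\phi(a)$. If $p\in\cA$, then $\phi(H_p)=H_p$ and $\phi(Q_p^r)=Q^r_{p-\nu}\subset Q^r_p$.

\begin{lem}\label{lem:lang}
Let $p\in\cA$ and $r\ge0$.
\begin{enumerate}
\item We have $\cL(Q^r_p)=Q^r_p$ and $\cL(H_p)=H_p$. If $a\in H_p$ and $\cL(a)\in Q_p$, then $a\in Q_p$.
\item The map $\cL\colon Q_p/Q_p^r\to Q_p/Q_p^r$ is finite, \'etale and surjective.
\item We have $\dim Q_p/\phi(Q_p)=\pair{\nu,2\rho}$.
\end{enumerate}
\end{lem}

\begin{proof}
Since $b$ is basic in $M$, the map $\phi$ on $M(L)$ is the Frobenius of an inner form of $M$, and it preserves $M_p$. By Lang's theorem, $\cL$ is finite, \'etale and surjective on each of the connected groups $M_p^r/M_p^{r'}$. An inverse limit of non-empty finite sets is non-empty, so $\cL(M_p^r)=M_p^r$.

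On $N(L)$ the map $\phi$ is contracting, by \eqref{eq:Np} and the equality $\phi^i(N^r_{p+s\nu})=N^r_{p+(s-i)\nu}$. So $\cL$ has the inverse $u\mapsto(u\,\phi(u)\,\phi^2(u)\cdots)^{-1}$ there. Thus $\cL$ is bijective on $N(L)$ and on $N_p^r$. It is an automorphism of the variety $N_p^0/N_p^r$, on which the product has boundedly many factors. Parts (1) and (2) now follow from
\[
\cL(um)=\bigl(m^{-1}\cL(u)m\bigr)\cdot\cL(m),\qquad u\in N(L),\ m\in M_p .
\]

For (3), choose $l\ge1$ with $l\nu\in X_*(T)$. By \eqref{eq:Np}, the quotient $Q_p/\phi^l(Q_p)=N^0_p/N^0_{p-l\nu}$ has dimension $l\pair{\nu,2\rho}$. The $l$ successive quotients $\phi^i(Q_p)/\phi^{i+1}(Q_p)$ are isomorphic to one another under $\phi$.
\end{proof}

\subsection{Comparison of irreducible components}

\begin{prop}\label{prop:compare}
Let $p\in\cA$, let $O\subset\Gr$ be an $H_p$-orbit, and let $v=d(p,O)$.
\begin{enumerate}
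\item We have $\psi(D(p,O))=D(v,O')$ for an $H_v$-orbit $O'$ with $d(v,O')=\sigma v+\nu$.
\item The set $O\cap X_\mu(b)$ is bounded. There is a surjection $X\mapsto Z$ from its irreducible components to those of $O'\cap\Gr_\mu$, such that
\[
\psi(X[p])=Z[v],\qquad \dim Z=\dim X+\pair{\nu,2\rho}.
\]
\end{enumerate}
\end{prop}

\begin{proof}
Write $D(p,O)=H_ph$ with $h\in M(L)$, and put $h'=b\sigma(h)$. Then
\begin{equation}\label{eq:psi}
\psi(ah)=h^{-1}\cL(a)h',\qquad a\in H_p .
\end{equation}
By Lemma \ref{lem:lang} (1) we get $\psi(D(p,O))=h^{-1}H_ph'=H_v\psi(h)$. Moreover
\[
\psi(h)^{-1}v=\sigma(h)^{-1}b^{-1}p=\sigma(h)^{-1}(\sigma(p)+\nu)=\sigma v+\nu\in C .
\]
This proves (1), with $O'=H_v\psi(h)K/K$.

Put $x=hK$ and $x'=h'K$, and consider
\[
A=\{a\in H_p\mid ax\in X_\mu(b)\},\qquad A'=\{a\in H_p\mid h^{-1}ax'\in\Gr_\mu\}.
\]
By \eqref{eq:psi}, $A$ is the preimage of $A'$ under $\cL\colon H_p\to H_p$. The stabilizer of $x$ in $H_p$ is
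\[
\Gamma=hN(\Ok_L)h^{-1}\rtimes(M_p\cap M_{h\cdot0}),
\]
which is connected by (B3). The stabilizer of $x'$ in $H_p$ is $\phi(\Gamma)$. The sets $A'$ and $\Gamma$ are bounded, so they lie in $Q=Q_{p+s\nu}$ for some $s$. Lemma \ref{lem:lang} applies to $p+s\nu\in\cA$, so $A$ and $\phi(\Gamma)$ also lie in $Q$. In particular $O\cap X_\mu(b)=Ax$ is bounded.

Choose $r$ such that $Q^r=Q^r_{p+s\nu}$ lies in $\Gamma\cap\phi(\Gamma)$, and consider the maps
\[
Qx\ \xleftarrow{\ a\mapsto ax\ }\ Q/Q^r\ \xrightarrow{\ \cL\ }\ Q/Q^r\ \xrightarrow{\ a\mapsto h^{-1}ax'\ }\ h^{-1}Qx' .
\]
The left end contains $O\cap X_\mu(b)$, with preimage $A/Q^r$. The right end contains $O'\cap\Gr_\mu$, with preimage $A'/Q^r$. The two outer maps are quotients by connected subgroups. So taking preimages under them is bijective on irreducible components and preserves codimension. The middle map restricts to a finite \'etale surjection $A/Q^r\to A'/Q^r$. It therefore maps each irreducible component onto an irreducible component of the same dimension, and every component is reached. This defines the surjection $X\mapsto Z$, and gives
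\[
\dim Z-\dim X=\dim Q/\phi(\Gamma)-\dim Q/\Gamma=\dim Q/\phi(Q)=\pair{\nu,2\rho}.
\]

Finally, for $a\in Q$ we have $\cL(Q^ra)=a^{-1}\cL(Q^r)\phi(a)=Q^r\cL(a)$. So $\cL$ maps the full preimage of $X$ in $Q$ onto the full preimage of $Z$ in $Q$. By \eqref{eq:psi}, this says that $\psi(X[p])=Z[v]$.
\end{proof}

\section{The main result}\label{s:main}

\subsection{The key proposition}
For $Z\in\MV$, put
\[
C_Z=\{v\in V\mid d(v,Z)=\sigma v+\nu\}.
\]
This is a subset of $C$, since $C$ is stable under $\sigma$ and under translation by $\R\nu$.

\begin{prop}[Key proposition]\label{prop:key}
The set $C_Z$ is non-empty and convex.
\end{prop}

The proof is given in \S\ref{s:key}. It uses only Lemmas \ref{lem:weights}, \ref{lem:PL} and \ref{lem:infinity}.

\subsection{The bijection}
Put $\delta=\pair{\mu+\lambda_b-2\nu,\rho}$.

\begin{thm}\label{thm:main}
The variety $X_\mu(b)$ is non-empty of dimension $\delta$. For $X\in\Stop$ and $p\in\cA$, the closure $\Theta(X)$ of $\psi(X[p])K/K$ in $\Gr_\mu$ is independent of $p$, and $\Theta$ induces a bijection
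\[
J\backslash\Stop\ \xrightarrow{\ \sim\ }\ \MV .
\]
\end{thm}

\begin{proof}
Let $\Sigma$ be the set of irreducible components of $X_\mu(b)$ of dimension $\delta$. Consider pairs $(X,p)\in\Sigma\times\cA$, and pairs $(Z,v)$ with $Z\in\MV$ and $v\in C_Z$. Call two such pairs \emph{linked} if
\[
\psi(X[p])=Z[v].
\]

\emph{Step 1. We have $\dim X_\mu(b)\le\delta$, and each $(X,p)$ is linked to some $(Z,v)$.}
Let $X$ be any irreducible component of $X_\mu(b)$, let $p\in\cA$, and let $O$ be the generic $H_p$-orbit of $X$. Then $X\cap O$ is an irreducible component of $O\cap X_\mu(b)$. Proposition \ref{prop:compare} attaches to it a vector $v$, an orbit $O'$ with $d(v,O')=\sigma v+\nu$, and a component $Z'$ of $O'\cap\Gr_\mu$. By Lemma \ref{lem:infinity} (2),
\begin{equation}\label{eq:contained}
O'\cap\Gr_\mu\subset\bigcup_{\lambda^\diamond\le\nu}S^\lambda .
\end{equation}
So Corollary \ref{cor:MV} gives $\dim X=\dim Z'-\pair{\nu,2\rho}\le\delta$. If $X\in\Sigma$, it also shows that the closure $Z$ of $Z'$ lies in $\MV$. Since $Z\cap O'=Z'$, we have $v\in C_Z$, and $(X,p)$ is linked to $(Z,v)$.

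\smallskip
\emph{Step 2. Each $(Z,v)$ is linked to some $(X,p)$.}
Let $O'$ be the generic $H_v$-orbit of $Z$, and choose $m\in D(v,O')\cap M(L)$. Then $m^{-1}v=\sigma v+\nu$, that is, $m\sigma(v)=v-\nu$. So $\nu_m=\nu$ by Lemma \ref{lem:newton}. Also $\kappa(m)=\kappa(t^\mu)=\kappa(b)$, because $O'$ meets $\Gr_\mu$ and $\kappa$ is trivial on $H_v$. By (K1) we have $m=\psi(h)$ for some $h\in M(L)$.

The point $p=hv$ lies in $\cA$. Let $O$ be the $H_p$-orbit of $hK$. As $v\in C$, we have $h\in D(p,O)$ and $d(p,O)=v$. So $O'$ is the orbit attached to $(p,O)$ in Proposition \ref{prop:compare}. By \eqref{eq:contained} and Corollary \ref{cor:MV}, the dimension of $O'\cap\Gr_\mu$ is at most that of $Z$, so $Z\cap O'$ is one of its irreducible components. It therefore comes from a component of $O\cap X_\mu(b)$ of dimension $\delta$. The closure $X$ of the latter in $X_\mu(b)$ lies in $\Sigma$ by Step 1, and $(X,p)$ is linked to $(Z,v)$.

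Pairs $(Z,v)$ exist, by Corollary \ref{cor:MV} and Proposition \ref{prop:key}. Hence $\Sigma\ne\emptyset$, $\dim X_\mu(b)=\delta$, and $\Sigma=\Stop$.

\smallskip
\emph{Step 3. For linked pairs, $Z$ depends only on the $J$-orbit of $X$.}
Suppose that $(X,p)$ and $(X,p')$ are linked to $(Z,v)$ and $(Z',v')$, with $p\preceq p'$. By Lemma \ref{lem:mono},
\[
Z'[v']=\psi(X[p'])\subset\psi(X[p])=Z[v].
\]
So $Z'\subset Z$, and $Z'=Z$ since the dimensions agree. The case $p=p'$ shows that, for fixed $X$, the cycle $Z$ is a function of $p\in\cA$. This function is constant by Lemma \ref{lem:constant}, because $\cA$ is convex. For $j\in J$ we have $(jX)[jp]=j\cdot X[p]$, so $(jX,jp)$ is also linked to $(Z,v)$.

\smallskip
\emph{Step 4. For linked pairs, the $J$-orbit of $X$ depends only on $Z$.}
Suppose that $(Z,v)$ and $(Z,v')$ are linked to $(X,p)$ and $(X',p')$, with $v\preceq v'$. By Lemma \ref{lem:mono},
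\[
\psi(X'[p'])=Z[v']\subset Z[v]=\psi(X[p]).
\]
The fibers of $\psi$ are cosets of $J$, so $X'[p']\subset J\cdot X[p]$. Thus a dense open subset of $X'$ is covered by the components $jX$. Since $X_\mu(b)$ is locally noetherian as a space, some point of this subset lies on no component other than $X'$. Hence $X'=jX$ for some $j\in J$. As in Step 3, for fixed $Z$ the $J$-orbit of $X$ is a function of $v\in C_Z$. This function is constant by Lemma \ref{lem:constant}, because $C_Z$ is convex.

\smallskip
If $(X,p)$ is linked to $(Z,v)$, then $Z$ is the closure of $\psi(X[p])K/K$. So Steps 1 and 3 show that $\Theta$ is a well-defined map $J\backslash\Stop\to\MV$. It is surjective by Step 2, as every $C_Z$ is non-empty. It is injective by Step 4.
\end{proof}

\begin{cor}\label{cor:main}
Conjecture \ref{conj} is true.
\end{cor}

\begin{proof}
Combine Theorems \ref{thm:main} and \ref{thm:MV}. The only choice left in the definition of $\Theta$ is that of the representative $b$. Any other one has the form $g^{-1}b\sigma(g)$ with $g\in M(L)$, and the substitution $(X,p)\mapsto(g^{-1}X,g^{-1}p)$ leaves the set $\psi(X[p])$ unchanged. So the bijection is canonical.
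\end{proof}

\begin{rem}\label{rem:Nie}
The map $\Theta$ agrees with the map of \cite[Theorem 0.5]{Nie}. There $b$ is superbasic in the Levi factor $M_1\subset M$ of a standard parabolic $M_1N_1$, and normalizes $T$ and the standard Iwahori subgroup $I_1$ of $M_1(L)$. Let $\mathfrak a\subset V$ be the alcove of $I_1$. Represent the generic $N_1(L)I_1$-orbit of $X$ by $zK$, where $z\in M_1(L)$ normalizes $T$ and $z^{-1}\mathfrak a$ is $M_1$-dominant. Nie's cycle is the closure of the set of points $\psi(az)K$, for $a\in N_1(L)I_1$ with $azK\in X$. These $a$ form a bounded set. Now $\cA$ meets $\mathfrak a$, by the barycenter argument of Lemma \ref{lem:newton}, and $\cA\cap\mathfrak a$ is stable under translation by the $\sigma$-invariant central cocharacters of $M_1$. So we may take $p\in\cA\cap\mathfrak a$ with $\pair{p,\alpha}$ large for all roots $\alpha$ of $N_1$. Then all the elements $az$ lie in $X[p]$. Hence Nie's cycle is contained in $\Theta(X)$, and the two have the same dimension.
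\end{rem}

\section{Proof of the key proposition}\label{s:key}

\subsection{Convexity}
Let $Z\in\MV$, and let $\lambda$ be the weight for which $Z\cap S^\lambda$ is dense in $Z$. Then $\lambda^\diamond=\lambda_b$. Only finitely many functions $f_y$ occur (Lemma \ref{lem:PL}) and $Z$ is irreducible, so $f_y$ is one and the same function $f$ for all $y$ in a dense subset of $Z\cap S^\lambda$. For every $v\in V$ this subset meets the generic $H_v$-orbit of $Z$, so $d(v,Z)=f(v)$. Thus $C_Z$ is the fixed point set of
\[
\Phi\colon V\to C\subset V,\qquad \Phi(v)=\sigma^{-1}f(v)-\nu .
\]

By Lemma \ref{lem:PL}, $V$ is a finite union of closed convex polyhedra on each of which $\Phi$ is an affine isometry. Subdividing segments, we see that $|\Phi(v)-\Phi(v')|\le|v-v'|$ for all $v,v'$. Suppose that $v$ lies on the segment between two fixed points $v_1$ and $v_2$. Then $|\Phi(v)-v_i|\le|v-v_i|$ for $i=1,2$, and in a Euclidean space this forces $\Phi(v)=v$. So $C_Z$ is convex.

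\subsection{Existence of a fixed point}
We first find a half-line on which $\Phi$ acts by translation. This is a special case of the theorem of \cite{Koh}, and we include the argument.

For $\epsilon>0$, the contraction $(1+\epsilon)^{-1}\Phi$ has a fixed point $v_\epsilon$. Along some sequence $\epsilon\to0$, all the $v_\epsilon$ lie in a single polyhedron $\Pi$ on which $\Phi(v)=Rv+c$ with $R$ orthogonal. Write $c=\eta+(1-R)v_0$, where $R\eta=\eta$ and $v_0$ is orthogonal to $\ker(1-R)$. Along this sequence,
\[
v_\epsilon=(1+\epsilon-R)^{-1}c=\epsilon^{-1}\eta+v_0+O(\epsilon).
\]
An affine function that is non-negative at all these points either increases strictly in the direction $\eta$, or is constant in that direction and non-negative at $v_0$. Applying this to the finitely many inequalities defining $\Pi$, we get $v_0+s\eta\in\Pi$ for large $s$. Hence
\begin{equation}\label{eq:halfline}
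\Phi(v_0+s\eta)=v_0+(s+1)\eta\qquad\text{for all large }s .
\end{equation}

It remains to see that $\eta=0$. Since $\Phi$ takes values in the closed cone $C$, we have $\eta\in C$. So Lemma \ref{lem:infinity} (1) applies to $f$ and $\eta$, and together with \eqref{eq:halfline} it gives
\[
\bigl(\sigma v_0+(s+1)\sigma\eta+\nu,\ \eta\bigr)=\bigl(v_0+s\eta+\lambda,\ \eta\bigr)\qquad\text{for all large }s .
\]
The coefficients of $s$ give $(\sigma\eta,\eta)=|\eta|^2$, so $\sigma\eta=\eta$. The constant terms then give
\[
|\eta|^2=(\lambda-\nu,\eta)=(\lambda_b-\nu,\eta).
\]
The right hand side is at most $0$ by Lemma \ref{lem:weights} (1), because $\eta$ is $M$-dominant. So $\eta=0$, and $v_0\in C_Z$ by \eqref{eq:halfline}. This proves Proposition \ref{prop:key}. \qed

\begin{thebibliography}{GHKR}

\bibitem[BS]{BS} B.~Bhatt and P.~Scholze, \emph{Projectivity of the Witt vector affine Grassmannian}, Invent. Math. \textbf{209} (2017).

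\bibitem[BT]{BT} F.~Bruhat and J.~Tits, \emph{Groupes r\'eductifs sur un corps local I, II}, Publ. Math. IH\'ES \textbf{41} (1972) and \textbf{60} (1984).

\bibitem[CV]{CV} M.~Chen and E.~Viehmann, \emph{Affine Deligne--Lusztig varieties and the action of $J$}, J. Algebraic Geom. \textbf{27} (2018).

\bibitem[CN]{CN} C.~Cornut and M.-H.~Nicole, \emph{Cristaux et immeubles}, Bull. Soc. Math. France \textbf{144} (2016).

\bibitem[Ga]{Gashi} Q.~Gashi, \emph{On a conjecture of Kottwitz and Rapoport}, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{43} (2010).

\bibitem[GMV]{GMV} E.~Gorsky, M.~Mazin and M.~Vazirani, \emph{Affine permutations and rational slope parking functions}, Trans. Amer. Math. Soc. \textbf{368} (2016).

\bibitem[GHKR]{GHKR} U.~G\"ortz, T.~Haines, R.~Kottwitz and D.~Reuman, \emph{Dimensions of some affine Deligne--Lusztig varieties}, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{39} (2006).

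\bibitem[HR]{HR} T.~Haines and M.~Rapoport, \emph{On parahoric subgroups}, Adv. Math. \textbf{219} (2008).

\bibitem[Ha]{Ham} P.~Hamacher, \emph{The dimension of affine Deligne--Lusztig varieties in the affine Grassmannian}, Int. Math. Res. Not. (2015).

\bibitem[HV]{HV} P.~Hamacher and E.~Viehmann, \emph{Irreducible components of minuscule affine Deligne--Lusztig varieties}, Algebra Number Theory \textbf{12} (2018).

\bibitem[He]{He} X.~He, \emph{Geometric and homological properties of affine Deligne--Lusztig varieties}, Ann. of Math. \textbf{179} (2014).

\bibitem[HZZ]{HZZ} X.~He, R.~Zhou and Y.~Zhu, \emph{Stabilizers of irreducible components of affine Deligne--Lusztig varieties}, arXiv:2109.02594.

\bibitem[KP]{KP} T.~Kaletha and G.~Prasad, \emph{Bruhat--Tits theory: a new approach}, Cambridge University Press, 2023.

\bibitem[Koh]{Koh} E.~Kohlberg, \emph{Invariant half-lines of nonexpansive piecewise-linear transformations}, Math. Oper. Res. \textbf{5} (1980).

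\bibitem[Ko1]{Ko1} R.~Kottwitz, \emph{Isocrystals with additional structure}, Compositio Math. \textbf{56} (1985).

\bibitem[Ko2]{Ko2} R.~Kottwitz, \emph{Isocrystals with additional structure II}, Compositio Math. \textbf{109} (1997).

\bibitem[MTW]{MTW} J.~McCammond, H.~Thomas and N.~Williams, \emph{Fixed points of parking functions}, arXiv:1901.02906.

\bibitem[MV]{MV} I.~Mirkovi\'c and K.~Vilonen, \emph{Geometric Langlands duality and representations of algebraic groups over commutative rings}, Ann. of Math. \textbf{166} (2007).

\bibitem[Nie]{Nie} S.~Nie, \emph{Irreducible components of affine Deligne--Lusztig varieties}, Camb. J. Math. \textbf{10} (2022); arXiv:1809.03683.

\bibitem[Sh]{Shi} R.~Shimada, \emph{On $\mathbb J$-strata with parahoric stabilizers in affine Deligne--Lusztig varieties}, arXiv:2606.03062.

\bibitem[TW]{TW} H.~Thomas and N.~Williams, \emph{Sweeping up zeta}, Selecta Math. \textbf{24} (2018).

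\bibitem[Vi]{Vie} E.~Viehmann, \emph{The dimension of some affine Deligne--Lusztig varieties}, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{39} (2006).

\bibitem[XZ]{XZ} L.~Xiao and X.~Zhu, \emph{Cycles on Shimura varieties via geometric Satake}, arXiv:1707.05700.

\bibitem[ZZ]{ZZ} R.~Zhou and Y.~Zhu, \emph{Twisted orbital integrals and irreducible components of affine Deligne--Lusztig varieties}, Camb. J. Math. \textbf{8} (2020); arXiv:1811.11159.

\bibitem[Zhu]{Zhu} X.~Zhu, \emph{Affine Grassmannians and the geometric Satake in mixed characteristic}, Ann. of Math. \textbf{185} (2017).

\end{thebibliography}
\end{document}
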